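# Realizing Brouwer's Creating Subject Together with Continuity and Bar Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brouwer's intuitionism adds three principles to neutral constructive mathematics: continuity, bar induction, and the creating subject, which is formalized by Kripke's schema. The first two can be realized by programs and eliminated from proofs. The third refutes the axioms on which those results rest, and the known models of all three together are classical. This paper gives a constructive interpretation of the three principles, in higher-order arithmetic and with arbitrary parameters, in which every theorem is realized by a stateful program. We deduce that the principles are conservative for $\Pi^1_1$ sentences over higher-order Heyting arithmetic, and that their second-order forms are conservative over second-order Heyting arithmetic. Both results extend to dependent choice, given suitable choice principles in the base theory.

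## 1. Introduction

Stateful computation is a natural way to implement Brouwer's view that mathematical objects develop in time. In the effectful type theories $\mathrm{TT}^{\Box}_{\mathcal C}$, Cohen and Rahli [CR24] use a reference cell to record how far a functional reads into its argument, and they show that the resulting program realizes a continuity principle. Their theorem covers pure functionals and arguments, and the proof of the stronger inductive continuity principle in [CRRT23] uses a classical metatheory. Behind both results lies a larger question: can *all* of Brouwer's mathematics be run as programs, and justified by constructive means?

That mathematics is usually axiomatized by three principles [Myh67, TvD88]. Let $\alpha,\beta,\gamma$ range over $\mathbb N^{\mathbb N}$ and $u$ over finite lists of numbers. Write $\bar\alpha k$ for the first $k$ values of $\alpha$, and $\beta=_m\alpha$ for $\bar\beta m=\bar\alpha m$. The principles are *weak continuity*, *monotone bar induction* and *Kripke's schema*:

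$$
\begin{aligned}
\mathsf{WC}:\quad&\forall\alpha\exists n\,R(\alpha,n)\ \to\ \forall\alpha\,\exists m,n\,\forall\beta\,(\beta=_m\alpha\to R(\beta,n))\\
\mathsf{BI}:\quad&\forall\alpha\exists k\,Q(\bar\alpha k)\ \wedge\ \forall u\,(Q(u)\leftrightarrow\forall i\,Q(u*i))\ \to\ Q(\langle\rangle)\\
\mathsf{KS}:\quad&\forall S\subseteq\mathbb N\ \exists\gamma\ \forall n\,(n\in S\leftrightarrow\exists k\ \gamma(k)=n+1).
\end{aligned}
$$

Here $R$ and $Q$ are arbitrary. The last principle expresses Brouwer's idea of a creating subject, who writes down $n$ upon finding evidence that $n\in S$ [vA18]. Under countable choice it is equivalent to the usual schema for single propositions. We write $\mathsf{BR}$ for higher-order Heyting arithmetic $\mathsf{HAH}$ extended with all three.

Without $\mathsf{KS}$, the question is well understood for analysis. Kleene realized continuity and bar induction [KV65], and Kreisel and Troelstra eliminated them from proofs [KT70]. Neither method tolerates $\mathsf{KS}$, because both validate $\forall\alpha\exists\beta$-continuity, which $\mathsf{KS}$ refutes [Myh67]. Kripke's schema also refutes Church's thesis, and together with Markov's principle it implies excluded middle. Krol' [Kro78] proved the three principles jointly consistent, using a topological model in a classical metatheory. Such a model does not tell us whether the arithmetical theorems of $\mathsf{BR}$ are constructively provable, or even realizable.

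In this paper we show that they are.

- **Realizability (Thm. 5.1).** Every theorem of $\mathsf{BR}$ is realized by a stateful program, provably in $\mathsf{HAH}$. Every arithmetical theorem is realizable in Kleene's sense.
- **Conservativity (Thms. 6.1 and 6.3).** Every $\Pi^1_1$ theorem of $\mathsf{BR}$ is a theorem of $\mathsf{HAH}$, and the same holds for the second-order fragments. This fails for $\Sigma^1_1$ sentences.
- **Choice.** Dependent choice can be added. The resulting theory has exactly the $\Pi^1_1$ theorems of $\mathsf{HAH}$ extended with two choice principles that the theory itself proves.

In particular, our model validates inductive continuity for all functionals, with no purity condition and no classical reasoning (Cor. 4.4).

The main difficulty is $\mathsf{WC}$. Classical proofs collect countably many potential counterexamples to continuity and test against all of them at once. We instead test against a single *unknown* competitor, kept in a cell of the store. The program that performs the test does not depend on the competitor, so the modulus it returns works for every competitor.

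**Roadmap.** Sec. 2 defines a forcing interpretation. Sec. 3 shows that it validates Kripke's schema, bar induction and dependent choice. Sec. 4 validates continuity under a uniformity assumption on the metatheory. Sec. 5 realizes that assumption, and Sec. 6 eliminates it. Sec. 7 concludes and discusses related work.

## 2. Frames and Forcing

### 2.1. Metatheory

The sorts of $\mathsf{HAH}$ are generated from $\mathbb N$ by products and power sets. Its logic is intuitionistic, and it has induction, full comprehension and extensionality. Functions are functional relations. Its second-order fragment is $\mathsf{HAS}$. A formula is *arithmetical* if it quantifies only over numbers. A $\Pi^1_1$ *sentence* is the universal closure of an arithmetical formula with number and set-of-number variables.

We reason in $\mathsf{HAH}$ and name every further assumption. Three choice principles will appear. In them $a,b$ have any sort, and $S$ is any subset of $\mathbb N$, not necessarily decidable.

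- $\mathsf{DC}$: if $\forall a\in A\,\exists b\in A\,R(a,b)$, then every $a_0\in A$ starts a sequence in $A$ with $R(a_k,a_{k+1})$ for all $k$.
- $\mathsf{AC}_\subseteq$: if $\forall n\in S\,\exists b\,\psi(n,b)$, then there is a family $(b_n)_{n\in S}$ with $\psi(n,b_n)$ for all $n\in S$.
- $\mathsf{SC}$ (subcountable collection): if $\forall n\in S\,\exists b\,\psi(n,b)$, then there are $I\subseteq\mathbb N$ and $(b_i)_{i\in I}$ with $\forall n\in S\,\exists i\in I\,\psi(n,b_i)$.

**Lemma 2.1.** *$\mathsf{KS}+\mathsf{DC}$ implies $\mathsf{AC}_\subseteq$, which implies $\mathsf{SC}$.*

*Proof.* Let $\gamma$ enumerate $S$. By countable choice, which follows from $\mathsf{DC}$, pick a witness for $n$ at each $k$ with $\gamma(k)=n+1$. Let $b_n$ be the witness at the least such $k$. The second implication is immediate. ∎

### 2.2. Worlds

A world should be thought of as the contents of a store, and a request as an operation on the store.

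**Definition 2.2 (Frame).** A *frame* $X$ consists of:

- a set $|X|\subseteq\mathbb N$ of *worlds*, with a preorder $\sqsubseteq$;
- a sequence of *requests* $(A_i,D_i)_{i\in\mathbb N}$, each a pair of upsets of $|X|$.

Write ${\uparrow}x=\{y: x\sqsubseteq y\}$. A request $(A,D)$ is *enabled* at $x$ if $x\in A$, and its *answers* at $x$ are the worlds in $D\cap{\uparrow}x$. We require that an enabled request always has an answer.

None of these sets need be decidable. We code tuples and lists by numbers, so a frame is coded by a single subset of $\mathbb N$.

The *closure rule* for a set $C$ says: if a request is enabled at $x$ and all its answers at $x$ lie in $C$, then $x\in C$. An upset that obeys this rule is *closed*. For an upset $U$, let $\overline U$ be the least superset of $U$ that obeys the rule. We write $x\lhd U$, and say that $U$ *covers* $x$, if $x\in\overline U$.

**Lemma 2.3.** *Let $U,V$ be upsets.*

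1. *$\overline U$ is closed.*
2. *$\overline U\cap\overline V=\overline{U\cap V}$. In particular, $x\lhd U$ implies $x\lhd U\cap{\uparrow}x$.*
3. *For every proposition $p$, the set $\{x\in|X|:p\}$ is closed. In particular, $x\lhd U$ implies that $U\cap{\uparrow}x$ is inhabited.*

*Proof.* If $C$ obeys the rule, then the upset $(V\Rightarrow C)=\{x: V\cap{\uparrow}x\subseteq C\}$ is closed. Indeed, suppose a request enabled at $x$ has all its answers in $V\Rightarrow C$, and let $x'\in V\cap{\uparrow}x$. The request is enabled at $x'$ and its answers there lie in $C$, so $x'\in C$.

Taking $V=|X|$ and $C=\overline U$ gives (1). For (2), put $C=\overline{U\cap V}$. From $U\subseteq(V\Rightarrow C)$ we get $\overline U\cap V\subseteq C$. Hence $V\subseteq(\overline U\Rightarrow C)$, and so $\overline U\cap\overline V\subseteq C$. The converse inclusion is clear.

The first part of (3) holds because enabled requests have answers. For the second part, let $p$ be "$U\cap{\uparrow}x$ is inhabited" and use (2). ∎

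### 2.3. Maps

**Definition 2.4 (Map).** A *map* $f:Y\to X$ is a function $|Y|\to|X|$ such that, for all worlds $y$ and upsets $U,V$:

- (M1) $f({\uparrow}y)={\uparrow}f(y)$;
- (M2) if $f(y)\lhd U$, then $y\lhd f^{-1}U$;
- (M3) if $y\lhd V$, then $f(y)\lhd f(V)$.

By (M1), $f$ is monotone and sends upsets to upsets. Maps compose, so frames form a small category.

**Lemma 2.5.** *Given (M1), it suffices to check (M2) for $U=D$, where $(A,D)$ is enabled at $f(y)$, and (M3) for $V$ the set of answers to a request enabled at $y$.*

*Proof.* By the first special case and Lem. 2.3(2), the set $\{x: f^{-1}({\uparrow}x)\subseteq\overline{f^{-1}U}\}$ is closed. It contains $U$, which gives (M2). By the second special case, $f^{-1}\big(\overline{f(V)}\big)$ is closed. It contains $V$, which gives (M3). ∎

**Lemma 2.6 (Extension).** *Let $X$ be a frame, $|Y|\subseteq\mathbb N$ a preordered set, and $q:|Y|\to|X|$ a function satisfying (M1). Give $Y$ the lifts $(q^{-1}A,q^{-1}D)$ of the requests of $X$, together with countably many new requests $(A,D)$ satisfying*

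$$q(y)\lhd q(D\cap{\uparrow}y)\quad\text{for all }y\in A.\tag{$*$}$$

*Then $Y$ is a frame and $q$ is a map.*

*Proof.* The lifts also satisfy $(*)$, since $q(q^{-1}D\cap{\uparrow}y)=D\cap{\uparrow}q(y)$. By Lem. 2.3(3), every enabled request therefore has an answer. Now apply Lem. 2.5. ∎

In particular, each upset $U$ of $X$ is a frame, and its inclusion is a map. By (M2) and (M3) for the inclusion, covers in $U$ agree with covers in $X$. Hence every map into $X$ with image in $U$ factors through $U$.

**Lemma 2.7 (Amalgamation).** *For maps $f:Y\to X$ and $g:Z\to X$, there are maps $p:P\to Y$ and $q:P\to Z$ with $fp=gq$ and $q(|P|)=g^{-1}(f(|Y|))$.*

*Proof.* Let $|P|=\{(y,z):f(y)=g(z)\}$, with the product order and the lifts of the requests of both $Y$ and $Z$. The projection $q$ satisfies (M1) because $f$ does. Let $(A,D)$ be a request of $Y$ with $y\in A$. Then $q$ sends the answers to its lift at $(y,z)$ onto $g^{-1}(f(D\cap{\uparrow}y))\cap{\uparrow}z$. This set covers $z$, by (M3) for $f$ and (M2) for $g$. So $q$ is a map by Lem. 2.6, and symmetrically so is $p$. ∎

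### 2.4. Forcing Interpretation

A family of maps into $X$ is *covering* if the union of their images covers every world of $X$. The covering sieves form a Grothendieck topology. Stability follows from Lem. 2.7 and (M2), and transitivity follows from (M3).

We interpret $\mathsf{HAH}$ in the sheaves on this site by the Kripke–Joyal semantics, with $\mathbb N$ the constant sheaf. This semantics is sound for any small site, and the proof is constructive; see [MM92, Ch. VI], [TvD88, Chs. 14–15] and [Joh02, C2.4]. We write $X\Vdash\varphi$ for a formula whose parameters are sections over $X$. Restriction of parameters along $f$ is written $\varphi\cdot f$, or left implicit. A sentence is *valid* if every frame forces it. We use the following standard facts.

- (F1) The maps $f:Z\to X$ with $Z\Vdash\varphi\cdot f$ form a *closed sieve*: a sieve that contains every map along which it pulls back to a covering sieve. The closed sieves on $X$ are the truth values over $X$. They form a complete Heyting algebra, in which the connectives and number quantifiers are computed.
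- (F2) $X\Vdash\forall b\,\varphi(b)$ iff $Z\Vdash\varphi(b)$ for every map $Z\to X$ and every section $b$ over $Z$. Also, $X\Vdash\exists b\,\varphi(b)$ iff the maps $Z\to X$ with $Z\Vdash\varphi(b)$ for some $b$ form a covering family.
- (F3) A section of $F^{\mathbb N}$ over $X$ is a sequence of sections of $F$ over $X$.

For a world $x$, write $x\Vdash\varphi$ if the frame ${\uparrow}x$ forces $\varphi$. Put $[\![\varphi]\!]=\{x:x\Vdash\varphi\}$.

**Lemma 2.8 (Truth values).**

1. *$[\![\varphi]\!]$ is closed, $[\![\varphi\cdot f]\!]=f^{-1}[\![\varphi]\!]$, and $X\Vdash\varphi$ iff $[\![\varphi]\!]=|X|$.*
2. *The assignment $S\mapsto([\![n\in S]\!])_n$ is a bijection from sections of $\mathcal P(\mathbb N)$ over $X$ to sequences of closed sets.*
3. *$\wedge$ and $\forall n$ are computed as intersections, $\vee$ and $\exists n$ as closures of unions, and $\to$ as $\Rightarrow$. Moreover, $[\![\bot]\!]=\emptyset$ and $[\![n=m]\!]=\{x:n=m\}$.*

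*Proof.* Given a closed sieve $\mathcal R$ on $X$, let $C$ be the set of $x$ such that the inclusion ${\uparrow}x\to X$ is in $\mathcal R$. We claim that a map $f:Z\to X$ is in $\mathcal R$ iff its image lies in $C$.

If $f\in\mathcal R$, then $f$ restricts to a surjective, hence covering, map ${\uparrow}z\to{\uparrow}f(z)$ for each $z$. So $f(z)\in C$. Conversely, suppose the image lies in $C$. Each composite ${\uparrow}z\to Z\to X$ factors through ${\uparrow}f(z)$ and so lies in $\mathcal R$. The inclusions ${\uparrow}z\to Z$ form a covering family, so $f\in\mathcal R$.

The set $C$ is closed. Indeed, if $x\lhd C$, the inclusions ${\uparrow}y\to{\uparrow}x$ for $y\in C\cap{\uparrow}x$ form a covering family. In the other direction, the maps with image in a given closed set form a closed sieve, by (M3).

We thus have an order isomorphism between closed sieves and closed sets, under which pullback becomes inverse image. All three claims now follow from (F1), (F3) and Lem. 2.3. ∎

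For $S\subseteq\mathbb N$, let $\hat S$ be the section with $[\![n\in\hat S]\!]=\{x:n\in S\}$.

**Corollary 2.9 (Absoluteness).** *If $\varphi(S)$ is arithmetical, then $[\![\varphi(\hat S)]\!]=\{x:\varphi(S)\}$. Hence every valid $\Pi^1_1$ sentence is true.*

*Proof.* Use induction on $\varphi$, with Lems. 2.3(3) and 2.8(3). For the last claim, evaluate at a frame with one world. ∎

**Lemma 2.10 (Sequences).** *Let $E_{kj}$ be upsets of $Y$. Suppose that, for each $k$, the union $\bigcup_jE_{kj}$ covers every world, and $E_{kj}\cap E_{kj'}$ is inhabited only if $j=j'$. Then there is a sequence $\gamma$ over $Y$ with $[\![\gamma(k)=j]\!]=\overline{E_{kj}}$.*

*Proof.* Lem. 2.8(2) gives a relation with these truth values. It is forced to be total by the first hypothesis. It is forced to be single-valued by the second hypothesis and Lem. 2.3(2). ∎

## 3. Principles Valid in the Model

The first two results of this section need no assumption on the metatheory.

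**Theorem 3.1 (Kripke's Schema).** *$\mathsf{KS}$ is valid.*

*Proof.* Let $S$ be a section of $\mathcal P(\mathbb N)$ over $X$. The worlds of $Y$ are the pairs $(x,t)$, where $t$ is a list such that $x\Vdash n\in S$ whenever $n+1$ occurs in $t$. Order them by $\sqsubseteq$ and the prefix order, and let $q(x,t)=x$. We use Lem. 2.6 with the new requests

$$\mathit{len}_k=\big(|Y|,\ \{(x,t):|t|>k\}\big),\qquad \mathit{rec}_n=\big(q^{-1}[\![n\in S]\!],\ \{(x,t):n+1\text{ occurs in }t\}\big).$$

They can be answered without changing $x$, by appending zeros or by appending $n+1$. So $(*)$ holds, and $q$ is a surjective map.

By the requests $\mathit{len}_k$, Lem. 2.10 applies to $E_{kj}=\{(x,t):t(k)=j\}$ and gives a sequence $\gamma$. The set $[\![\exists k\,\gamma(k)=n+1]\!]$ is the closure of the set of worlds whose list contains $n+1$. It includes $q^{-1}[\![n\in S]\!]$ by $\mathit{rec}_n$. It is included in that closed set by the definition of $Y$. So $Y$ forces that $\gamma$ enumerates $S$, and (F2) finishes the proof. ∎

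**Theorem 3.2 (Bar Induction).** *$\mathsf{BI}$ is valid.*

*Proof.* Suppose $X$ forces the hypotheses of $\mathsf{BI}$. Build $Y$ as above, but allow all lists $t$ and use only the new requests $\mathit{len}_k$. Let $\alpha$ be the resulting sequence, and put $W=\{(x,t):x\Vdash Q(t)\}$.

The set $W$ is an upset, because $Q(t)\to Q(t*i)$ is forced. It obeys the closure rule for lifted requests, because each $[\![Q(t)]\!]$ is closed. Suppose all answers to $\mathit{len}_k$ at $(x,t)$ lie in $W$. If $|t|>k$, then $(x,t)$ is itself an answer. Otherwise $x\Vdash Q(t')$ for all extensions $t'$ of $t$ of length $k+1$. Applying $\forall i\,Q(u*i)\to Q(u)$ repeatedly gives $x\Vdash Q(t)$. So $W$ is closed.

The frame $Y$ forces that some prefix $u$ of $\alpha$ satisfies $Q$. Hence every world is covered by the worlds $(x,t)$ that force "$u$ is a prefix of $\alpha$ and $Q(u)$" for some $u$ with $|u|\le|t|$. At such a world, $u$ is a prefix of $t$ by Cor. 2.9, and $x\Vdash Q(u)$ by Lem. 2.8(1). So these worlds lie in $W$. Therefore $W=|Y|$, and every $x$ forces $Q(\langle\rangle)$. ∎

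**Theorem 3.3 (Dependent Choice).** *Assume $\mathsf{DC}$ and $\mathsf{SC}$. Then $\mathsf{DC}$ is valid.*

*Proof.* We first show that $X\Vdash\exists b\,\varphi(b)$ can be witnessed along a single covering map. The union of the images of all witnessing maps is a subset of $\mathbb N$. By $\mathsf{SC}$, it is already the union for a family of witnesses $(f_i:Y_i\to X,\ b_i)_{i\in I}$ with $I\subseteq\mathbb N$.

Let $Y$ be the disjoint union of the $Y_i$, with all their requests. By Lem. 2.5, the injections are maps and the $f_i$ combine into a covering map $Y\to X$. The $Y_i$ form a disjoint covering family of $Y$, and the empty frame is covered by the empty family. So the $b_i$ glue to a section $b$ with $Y\Vdash\varphi(b)$.

Now suppose $X_0$ forces $\forall a\in A\,\exists b\in A\,R(a,b)$ and $a_0\in A$. By the above and $\mathsf{DC}$, there are covering maps $X_{k+1}\to X_k$ and sections $a_k$ over $X_k$ such that

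$$X_{k+1}\Vdash a_{k+1}\in A\wedge R(a_k,a_{k+1}).$$

For $k\le l$, let $f_{lk}:X_l\to X_k$ be the composite, which is again covering.

We construct a limit $L$ of this tower. Its worlds are the pairs $(l,y)$ with $y\in|X_l|$. Put $(l,y)\sqsubseteq(l',y')$ iff $l\le l'$ and $y\sqsubseteq f_{l'l}(y')$. On the upset $L_k=\{(l,y):l\ge k\}$, define $p_k(l,y)=f_{lk}(y)$. This function satisfies (M1). The requests of $L$ are $(|L|,L_j)$ for each $j$, and $(p_j^{-1}A',p_j^{-1}D')$ for each request $(A',D')$ of each $X_j$.

Let $V$ be the set of answers to a request enabled at $(l,y)$. We claim that $y\lhd p_l(V)$.

- For $(|L|,L_j)$ with $j\le l$, the world $(l,y)$ is itself an answer.
- For $(|L|,L_j)$ with $j>l$, the set $p_l(V)$ includes $f_{jl}(|X_j|)\cap{\uparrow}y$. This covers $y$ because $f_{jl}$ is covering.
- For a request from $X_j$, we have $j\le l$, and $p_l(V)$ includes $f_{lj}^{-1}D'\cap{\uparrow}y$. This covers $y$ by (M2).

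So $V$ is inhabited and $L$ is a frame. Applying (M3) for $f_{lk}$ gives $p_k(l,y)\lhd p_k(V)$ for $k\le l$. By Lem. 2.5, each $p_k:L_k\to X_k$ is a map.

The inclusion $L_k\to L$ is covering and monic, so $a_k\cdot p_k$ extends uniquely to a section $c_k$ over $L$. The frame $L_{k+1}$ forces $c_k\in A\wedge R(c_k,c_{k+1})$, hence so does $L$. By (F3), $(c_k)_k$ is the required sequence over $L$. Since $p_0:L\to X_0$ is surjective, $X_0$ forces that such a sequence exists. ∎

## 4. Proof of Continuity

**Theorem 4.1 (Continuity).** *Assume the principle $\mathsf U$ of Sec. 4.1. Then $\mathsf{WC}$ is valid.*

Throughout the proof, $X$ is a frame with $X\Vdash\forall\alpha\exists n\,R(\alpha,n)$, and $\alpha$ is a sequence over $X$. We must show

$$X\Vdash\exists m,n\,\forall\beta\,(\beta=_m\alpha\to R(\beta,n)).\tag{1}$$

A *challenge* $c=(Z,g,\beta)$ consists of a map $g:Z\to X$ and a sequence $\beta$ over $Z$. Put $Z_m=[\![\beta=_m\alpha\cdot g]\!]$, and define the upset

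$$M(c,m,n)=\{x\in|X|:\ \text{every }z\in Z_m\text{ with }g(z)\sqsupseteq x\text{ forces }R(\beta,n)\}.$$

It consists of the worlds at which $(m,n)$ meets the challenge. The proof has three steps.

1. Given a challenge, we build a probe $\alpha'$ that copies $\alpha$ but may at any time switch to $\beta$.
2. We apply the hypothesis to $\alpha'$ and decline to switch. This yields a pair $(m,n)$ that meets the challenge.
3. We use uniformity to make $(m,n)$ independent of the challenge.

### 4.1. The Assumption

The *uniformity principle for covers* is the following schema. Here $x$ is a world of any frame, and $U(G,j)$ is a family of upsets indexed by $G\subseteq\mathbb N$ and $j\in\mathbb N$, defined by any formula with parameters.

$$\mathsf U:\qquad \Big(\forall G.\ x\lhd\bigcup_jU(G,j)\Big)\ \to\ x\lhd\bigcup_j\bigcap_GU(G,j).$$

For a one-world frame this is Troelstra's uniformity principle $\forall G\exists j\,\psi\to\exists j\forall G\,\psi$. In particular it is classically false. We realize it in Sec. 5 and eliminate it in Sec. 6. Within the present proof it is used only in Sec. 4.4.

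### 4.2. The Probe

Fix a challenge $(Z,g,\beta)$. The frame $Y$ has *waiting* worlds $(x,m)$, for $x\in|X|$ and $m\in\mathbb N$, and *switched* worlds $[z,m]$, for $z\in Z_m$. The number $m$ counts the values of $\alpha$ to which the probe is committed. The order is given by

$$
\begin{aligned}
(x,m)\sqsubseteq(x',m')&\iff x\sqsubseteq x'\text{ and }m\le m',\\
(x,m)\sqsubseteq[z,m']&\iff x\sqsubseteq g(z)\text{ and }m\le m',\\
[z,m]\sqsubseteq[z',m']&\iff z\sqsubseteq z'\text{ and }m=m'.
\end{aligned}
$$

No waiting world extends a switched one. Put $q(x,m)=x$ and $q[z,m]=g(z)$. Then $q$ satisfies (M1), since $g$ does and each $Z_m$ is an upset. Besides the lifts of the requests of $X$, the frame $Y$ has two kinds of new requests:

- $\mathit{read}_k=(|Y|,D)$, where $D$ consists of all switched worlds and all $(x,m)$ with $m>k$;
- for each request $(A,D)$ of $Z$, its *copy* $(\{[z,m]:z\in A\},\{[z,m]:z\in D\})$.

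The request $\mathit{read}_k$ can be answered without changing the value of $q$. The copies satisfy $(*)$ by (M3) for $g$. So $q:Y\to X$ is a map by Lem. 2.6.

**Lemma 4.2.** *Each function $\iota_m:Z_m\to Y$, $z\mapsto[z,m]$, is a map, and $q\iota_m=g$ on $Z_m$. There is a sequence $\alpha'$ over $Y$ with $\alpha'\cdot\iota_m=\beta$ on $Z_m$ for all $m$.*

*Proof.* Condition (M1) for $\iota_m$ is clear, so we use Lem. 2.5. Condition (M3) holds because $Y$ contains a copy of each request of $Z$. Condition (M2) is immediate for the copies and for $\mathit{read}_k$. For lifted requests it follows from (M2) for $g$.

To define $\alpha'$, put

$$E_{kj}=\{(x,m):k<m,\ x\Vdash\alpha(k)=j\}\ \cup\ \{[z,m]:z\Vdash\beta(k)=j\}.$$

This is an upset. In the only nontrivial case, $(x,m)\in E_{kj}$ and $(x,m)\sqsubseteq[z,m']$. Then $k<m'$ and $z\in Z_{m'}$, so $z$ forces $\beta(k)=\alpha(k)=j$. Also, $E_{kj}$ and $E_{kj'}$ meet only if $j=j'$, by Lem. 2.8(3).

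Next we check that $E_k=\bigcup_jE_{kj}$ covers every world. It covers each switched world, by totality of $\beta$ and (M3) for $\iota_m$. Consider a waiting world $(x,m)$ with $m>k$. By totality of $\alpha$ and (M2) for $q$, it is covered by those extensions $y$ for which $q(y)$ forces a value of $\alpha(k)$. Each such $y$ is switched or lies in $E_k$, so $(x,m)\lhd E_k$. Finally, by $\mathit{read}_k$, every world is covered by worlds of these two kinds.

Lem. 2.10 now gives $\alpha'$. Since $\iota_m^{-1}E_{kj}=[\![\beta(k)=j]\!]\cap Z_m$, the frame $Z_m$ forces $\beta(k)=j\to\alpha'(k)=j$ for all $k,j$. Hence $\alpha'\cdot\iota_m=\beta$. ∎

### 4.3. Each Challenge Has a Modulus

**Lemma 4.3.** *For every challenge $c$ and every $x\in|X|$, we have $x\lhd\bigcup_{m,n}M(c,m,n)$.*

*Proof.* By hypothesis $Y\Vdash\exists n\,R(\alpha',n)$. So the upset $V=\bigcup_n[\![R(\alpha',n)]\!]$ covers every world of $Y$. Put

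$$V'=\{x:(x,m)\in V\text{ for some }m\},\qquad C=\{\text{switched worlds}\}\cup\{(x,m):x\lhd V'\}.$$

Then $V'$ is an upset and $V\subseteq C$. We check the closure rule for $C$. Only waiting worlds $(x,m)$ need attention, and no copy is enabled at them.

- Suppose all answers to the lift of $(A,D)$ lie in $C$, where $x\in A$. These answers include $(x',m)$ for every $x'\in D\cap{\uparrow}x$. So each such $x'$ is covered by $V'$, and hence $x\lhd V'$.
- Suppose all answers to $\mathit{read}_k$ lie in $C$. One of them is $(x,\max(m,k+1))$, so $x\lhd V'$.

Thus $C=|Y|$. In particular $(x,0)\in C$, so $x\lhd V'$ for every $x$.

It remains to show that $(x,m)\Vdash R(\alpha',n)$ implies $x\in M(c,m,n)$. Let $z\in Z_m$ with $g(z)\sqsupseteq x$. Then $[z,m]$ extends $(x,m)$, so it forces $R(\alpha',n)$. Restricting along $\iota_m$ gives $z\Vdash R(\beta,n)$, by Lems. 2.8(1) and 4.2. ∎

### 4.4. One Modulus Meets All Challenges

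By Lem. 2.8(2), a challenge is a finite tuple of subsets of $\mathbb N$. We code it by their tagged union. The principle $\mathsf U$ quantifies over all subsets of $\mathbb N$, and being a code is not decidable. For $G\subseteq\mathbb N$ we therefore put

$$G^\circ=\{i\in G:\ G\text{ codes a challenge}\}.$$

We claim that $G^\circ$ always codes a challenge. Each requirement on a challenge is a statement about all worlds of $Z$, or about all elements of one of the other coded sets. In checking it for $G^\circ$, we are therefore given an element of $G^\circ$. Then $G$ codes a challenge and $G^\circ=G$, so the requirement holds.

Let $c(G)$ be the challenge coded by $G^\circ$. Every challenge is of this form. Apply $\mathsf U$ to the family $M(c(G),m,n)$, with $j=\langle m,n\rangle$. By Lem. 4.3, every $x\in|X|$ satisfies

$$x\lhd\bigcup_{m,n}\ \bigcap_cM(c,m,n).$$

Suppose $x'\in\bigcap_cM(c,m,n)$. Any map $g:Z\to{\uparrow}x'$ and sequence $\beta$ over $Z$ form a challenge, so every world in $Z_m$ forces $R(\beta,n)$. By Lem. 2.8(3) and (F2),

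$$x'\Vdash\forall\beta\,(\beta=_m\alpha\to R(\beta,n)).$$

These worlds $x'$ cover every world of $X$. This proves (1), and with it Thm. 4.1. ∎

### 4.5. Brouwer Trees

The set $K$ of *Brouwer operations* is the least set of functions $\nu$ from lists to numbers that:

- contains the positive constant functions;
- contains $\nu$ whenever $\nu(\langle\rangle)=0$ and $\lambda v.\nu(\langle i\rangle*v)\in K$ for all $i$.

Such a $\nu$ is a well-founded tree. Its value at $\alpha$ is the $n$ such that $\nu(\bar\alpha k)=n+1$ for some $k$.

**Corollary 4.4 (Inductive continuous choice).** *$\mathsf{BR}$ proves that if $\forall\alpha\exists n\,R(\alpha,n)$, then some $\nu\in K$ has, at every $\alpha$, a value $n$ with $R(\alpha,n)$. In particular, every function $\mathbb N^{\mathbb N}\to\mathbb N$ is given by a Brouwer operation.*

*Proof.* By $\mathsf{KS}$, let $\gamma$ enumerate the pairs $(s,n)$ such that $R(\beta,n)$ holds for all $\beta$ extending $s$. Put $\nu(u)=n+1$ if there is $k\le|u|$ such that:

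- every list enumerated at a stage $\le k$ has length at most $|u|$;
- $k$ is the first stage that enumerates a pair whose list is a prefix of $u$, and the number in that pair is $n$.

Otherwise put $\nu(u)=0$. The condition is decidable and persists when $u$ is extended. By $\mathsf{WC}$, every $\alpha$ has a prefix on which $\nu$ is positive, and the value obtained satisfies $R$. The predicate $Q(u):\equiv(\lambda v.\nu(u*v)\in K)$ satisfies the hypotheses of $\mathsf{BI}$. Hence $\nu\in K$. ∎

## 5. Proof of Realizability

**Theorem 5.1 (Realizability).** *From a proof of a sentence $\varphi$ in $\mathsf{BR}$, one can compute a program that, provably in $\mathsf{HAH}$, realizes the statement "$\varphi$ is valid". If $\varphi$ is arithmetical, one can also compute a program that, provably in $\mathsf{HAH}$, realizes $\varphi$ in Kleene's sense. The same holds for $\mathsf{BR}+\mathsf{DC}$, with $\mathsf{HAH}+\mathsf{DC}+\mathsf{AC}_\subseteq$ in place of $\mathsf{HAH}$.*

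### 5.1. Higher-Order Realizability

We use the standard extension of Kleene's realizability to $\mathsf{HAH}$, which is the logic of the effective topos [Hyl82, vO94, Tro98]. For $\mathsf{HAS}$, see [Tro73]. It assigns to each formula $\varphi$ a formula $e\mathrel{\mathbf r}\varphi$, with the following properties.

- The clauses for connectives and number quantifiers are Kleene's.
- A subset of $\mathbb N$ is interpreted by a set $G$ of pairs, with $e\mathrel{\mathbf r}(n\in G)$ iff $(e,n)\in G$. Quantification over such sets is uniform: $e\mathrel{\mathbf r}\forall G\,\varphi$ iff $e\mathrel{\mathbf r}\varphi$ for all $G$.
- At other sorts, quantifiers are relativized to an existence predicate $E$. A family $(b_i)$ indexed by numbers, together with a program computing realizers of $Eb_i$ from $i$, determines an internal family with the same members.
- *Soundness.* From a proof in $\mathsf{HAH}$ with extra axioms, one computes a program that, provably in $\mathsf{HAH}$, turns realizers of the axioms used into a realizer of the conclusion.

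We write $e\cdot n$ for program application. All of the above, and the next three lemmas, hold unchanged when programs may call an oracle $\gamma\in\mathbb N^{\mathbb N}$. We will use this in Sec. 6.

### 5.2. Covers Are Dialogues

Fix interpretations of a frame and of a set $V$ of worlds. Let $T_V(t,x)$, read "$t$ is a dialogue from $x$ into $V$", be the least relation closed under two clauses.

- **Return.** $T_V(\langle0,u\rangle,x)$ holds if $u\mathrel{\mathbf r}(x\in V)$.
- **Request.** $T_V(\langle1,i,a,e\rangle,x)$ holds if $a\mathrel{\mathbf r}(x\in A_i)$ and, whenever $p\mathrel{\mathbf r}(y\in D_i\wedge x\sqsubseteq y)$, the value $e\cdot\langle y,p\rangle$ is defined and $T_V(e\cdot\langle y,p\rangle,y)$.

**Lemma 5.2.** *There are programs $\mathsf{quote}$ and $\mathsf{fold}$, independent of the frame and of $V$, such that:*

1. *if $c\mathrel{\mathbf r}(x\lhd V)$, then $\mathsf{quote}(x,c)$ is defined and $T_V(\mathsf{quote}(x,c),x)$;*
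2. *if $T_V(t,x)$, then $\mathsf{fold}(x,t)$ is defined and realizes $x\lhd V$.*

*Proof.* The formula $x\lhd V$ says: for every $C$, if $V\subseteq C$ and $C$ obeys the closure rule, then $x\in C$.

For (1), interpret $C$ by $T_V$. The two premises are then realized by the programs that build a return node and a request node. Let $\mathsf{quote}$ apply $c$ to these programs.

For (2), suppose we are given realizers of the two premises for an arbitrary $C$. By the recursion theorem, define a program that applies the first at return nodes, and applies the second, with recursive calls, at request nodes. Induction on $T_V$ shows that it yields a realizer of $x\in C$. The program does not depend on $C$. ∎

**Lemma 5.3.** *$\mathsf U$ is realized.*

*Proof.* Let $V_G=\bigcup_jU(G,j)$ and $V_\infty=\bigcup_j\bigcap_GU(G,j)$. Suppose $c$ realizes $\forall G.\,x\lhd V_G$. Since the quantifier is uniform, the single number $t=\mathsf{quote}(x,c)$ satisfies $T_{V_G}(t,x)$ for every $G$.

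We show, by induction on $T_{V_\emptyset}(t,x)$, that

$$\big(\forall G.\ T_{V_G}(t,x)\big)\ \to\ T_{V_\infty}(t,x).$$

The tag of $t$ determines which clause applies, independently of $G$.

If $t=\langle0,\langle j,u\rangle\rangle$, then $u\mathrel{\mathbf r}(x\in U(G,j))$ for every $G$. So $u$ realizes $\forall G.\,x\in U(G,j)$, and $T_{V_\infty}(t,x)$ holds.

If $t=\langle1,i,a,e\rangle$, the conditions on $a$ and on the pairs $\langle y,p\rangle$ do not mention $G$. For each such pair we have $T_{V_G}(e\cdot\langle y,p\rangle,y)$ for all $G$, so the induction hypothesis applies. Again $T_{V_\infty}(t,x)$ holds.

Hence $\mathsf{fold}(x,\mathsf{quote}(x,c))$ realizes $x\lhd V_\infty$. ∎

### 5.3. Choice Is Realized

**Lemma 5.4.** *Assume $\mathsf{DC}$ and $\mathsf{AC}_\subseteq$. Then $\mathsf{DC}$ and $\mathsf{SC}$ are realized.*

*Proof.* Let $e$ realize $\forall a\in A\,\exists b\in A\,R(a,b)$. From a realizer $d$ of $Ea\wedge a\in A$, it computes numbers $d'$ and $c$ such that, for some $b$, they realize $Eb\wedge b\in A$ and $R(a,b)$ respectively. These numbers depend only on $d$. Starting from a realizer $d_0$ for $a_0$ and iterating, we compute sequences $(d_k)$ and $(c_k)$. By $\mathsf{DC}$ there is a matching sequence $(a_k)$. This realizes $\mathsf{DC}$.

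Now let $e$ realize $\forall n\in S\,\exists b\,\psi(n,b)$, and put $I^*=\{\langle n,p\rangle:p\mathrel{\mathbf r}(n\in S)\}$. From each $i=\langle n,p\rangle\in I^*$, the program $e$ computes realizers of $Eb$ and $\psi(n,b)$ for some $b$. Choose such a $b_i$ by $\mathsf{AC}_\subseteq$, and interpret $I$ by $\{(0,i):i\in I^*\}$. Then $\forall n\in S\,\exists i\in I\,\psi(n,b_i)$ is realized by the program that, given $n$ and $p$, picks $i=\langle n,p\rangle$ and runs $e$. ∎

*Proof of Thm. 5.1.* Suppose $\mathsf{BR}\vdash\varphi$. By soundness of forcing and Thms. 3.1, 3.2 and 4.1, $\mathsf{HAH}+\mathsf U$ proves that $\varphi$ is valid. If $\varphi$ is arithmetical, it also proves $\varphi$, by Cor. 2.9. Now apply soundness of realizability and Lem. 5.3. For $\mathsf{BR}+\mathsf{DC}$, use Thm. 3.3 and Lem. 5.4 as well. ∎

Reasoning in ZFC, it follows that $\mathsf{BR}+\mathsf{DC}$ is consistent with the set of all realizable arithmetical sentences. These include the arithmetical instances of Church's thesis and of Markov's principle. So the theory proves that a noncomputable sequence exists, but it cannot prove that a parameter-free arithmetical formula defines one.

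### 5.4. The Programs

This subsection is an informal reading of the extracted programs, and no proof depends on it.

By Lem. 5.2, a realizer of a forced existential statement issues requests to a store until it can return a witness. A realizer of (M3) acts as a handler: it serves the requests of $Y$ by issuing requests to $X$.

The realizer of $\mathsf{KS}$ allocates a list. Reading $\gamma(k)$ pads the list with zeros. Supplying evidence for $n\in S$ appends $n+1$ and stores the evidence, which can be retrieved later. One might fear a loop, since stored evidence could read the very cell that holds it. But the stored evidence must hold at a world of $X$. The conversion in Lem. 2.8(1) achieves this by running it against a private copy of the cell.

The realizer of $\mathsf{WC}$ allocates a counter $m$ and an empty slot. It runs the hypothesis on the probe

$$\alpha'(k)=\begin{cases}m:=\max(m,k+1);\ \alpha(k)&\text{if the slot is empty,}\\ \beta(k)&\text{if the slot holds }\beta.\end{cases}$$

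It returns the final counter and the computed $n$, and it saves the evidence for $R(\alpha',n)$ together with the store. When later given $\beta=_m\alpha$, it resumes that evidence in a copy of the saved store, with $\beta$ in the slot.

With the slot empty, this is the modulus program of [Lon99, CR24]. The slot is what lets it carry evidence for an arbitrary $R$ from $\alpha$ to $\beta$.

## 6. Proof of Conservativity

**Theorem 6.1 (Conservativity).** *Every $\Pi^1_1$ sentence provable in $\mathsf{BR}$ is provable in $\mathsf{HAH}$. The theories $\mathsf{BR}+\mathsf{DC}$ and $\mathsf{HAH}+\mathsf{DC}+\mathsf{SC}$ prove the same $\Pi^1_1$ sentences.*

The proof uses the forcing interpretation twice, with realizability in between. Kripke's schema itself supplies an oracle that makes realizability agree with truth.

**Lemma 6.2.** *Let $\varphi(S)$ be arithmetical. Then $\mathsf{HAH}+\mathsf{KS}$ proves the following. For every $S$ there is an oracle $\gamma$ such that, if $\varphi(S)$ is realized relative to $\gamma$, then $\varphi(S)$ holds. Here $S$ is interpreted by $\mathbb N\times S$.*

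*Proof.* Let $\gamma$ enumerate the codes of the true numerical instances of subformulas of $\varphi(S)$. By induction on subformulas $\psi$, we define programs $j_\psi$ such that:

1. if $\psi(\vec n)$ is true, then $j_\psi\cdot\vec n$ is defined and realizes it;
2. if $\psi(\vec n)$ is realized, then it is true.

Atomic formulas, $\wedge$ and $\forall$ are immediate.

For $\vee$ and $\exists$, the program searches $\gamma$ for a true disjunct or instance and then calls the program for that formula. The search terminates when the formula is true. Claim (2) follows from the induction hypothesis.

For $\psi\to\chi$, return the program that ignores its argument and runs $j_\chi\cdot\vec n$. Claim (1) follows from (2) for $\psi$ and (1) for $\chi$. Claim (2) follows from (1) for $\psi$ and (2) for $\chi$. ∎

*Proof of Thm. 6.1.* Let $\theta=\forall S\,\varphi(S)$ with $\varphi$ arithmetical, and suppose $\mathsf{BR}\vdash\theta$.

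1. By Thms. 3.1, 3.2 and 4.1, $\mathsf{HAH}+\mathsf U$ proves that $\theta$ is valid. By Cor. 2.9, it proves $\theta$.
2. By Lem. 5.3, $\mathsf{HAH}$ proves that $\theta$ is realized relative to every oracle. By Lem. 6.2, $\mathsf{HAH}+\mathsf{KS}$ proves $\theta$.
3. Thm. 3.1 does not use $\mathsf U$, so $\mathsf{HAH}$ proves that $\theta$ is valid. By Cor. 2.9, $\mathsf{HAH}$ proves $\theta$.

Now suppose $\mathsf{BR}+\mathsf{DC}\vdash\theta$. By Thm. 3.3, step 1 gives a proof in $\mathsf{HAH}+\mathsf U+\mathsf{DC}+\mathsf{SC}$. By Lems. 2.1 and 5.4, step 2 gives a proof in $\mathsf{HAH}+\mathsf{KS}+\mathsf{DC}$. By Thm. 3.3 again, step 3 gives a proof in $\mathsf{HAH}+\mathsf{DC}+\mathsf{SC}$. The converse holds because $\mathsf{BR}+\mathsf{DC}$ proves $\mathsf{SC}$, by Lem. 2.1. ∎

The theorem does not extend to $\Sigma^1_1$ sentences. By $\mathsf{KS}$, some sequence enumerates the complement of the halting set. This sentence is not realizable, whereas in ZFC every theorem of $\mathsf{HAH}+\mathsf{DC}+\mathsf{SC}$ is.

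**Theorem 6.3 (Second-order conservativity).** *Let $\mathsf{BR}^2$ be $\mathsf{HAS}$ with $\mathsf{KS}$ and the schemata $\mathsf{WC}$ and $\mathsf{BI}$. Then Thm. 6.1 holds with $\mathsf{BR}^2$ and $\mathsf{HAS}$ in place of $\mathsf{BR}$ and $\mathsf{HAH}$, where $\mathsf{DC}$ and $\mathsf{SC}$ are read as schemata for sets of numbers.*

*Proof.* Frames, maps, challenges and sections of $\mathcal P(\mathbb N)$ are coded by subsets of $\mathbb N$, and $\lhd$ is second-order definable. So (F2) and Lem. 2.8(3) define the forcing of each second-order formula by a second-order formula.

The sieves that occur in the soundness proof for such formulas, and in the uses of Lem. 2.8, are definable. Those proofs therefore go through in $\mathsf{HAS}$ as schemata, with comprehension valid by Lem. 2.8(2). The constructions of Secs. 3 and 4 involve only subsets of $\mathbb N$ and countable families of them. Realizability for $\mathsf{HAS}$ is sound in $\mathsf{HAS}$, and $T_V$ exists by comprehension. Hence all three steps of the previous proof stay within $\mathsf{HAS}$. ∎

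Consider Myhill's two-sorted intuitionistic analysis, in the form with dependent choice for sequences, continuous choice for numbers, monotone bar induction and Kripke's schema. By Cor. 4.4, it is contained in $\mathsf{BR}^2+\mathsf{DC}$. Conversely, it interprets $\mathsf{HAS}+\mathsf{DC}+\mathsf{SC}$, by reading each sequence as the set it enumerates. Its arithmetical theorems are therefore exactly those of $\mathsf{HAS}+\mathsf{DC}+\mathsf{SC}$.

## 7. Conclusion and Related Works

We have shown that continuity, bar induction and the creating subject can be interpreted together by programs, in a constructive metatheory. They prove no new $\Pi^1_1$ sentences over impredicative constructive arithmetic. To the best of our knowledge, this is the first realizability interpretation and the first conservativity theorem for the three principles combined.

Two limits should be noted. Our model is a topos, so it interprets extensional dependent types and propositional truncation. However, we do not interpret a hierarchy of universes, and we make no claim about $\mathrm{TT}^{\Box}_{\mathcal C}$ itself. We also do not decide whether $\mathsf{DC}$ and $\mathsf{SC}$ can be removed from the base theory in the second half of Thm. 6.1.

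The closest earlier result is the model of Krol' [Kro78], presented also in [TvD88, Ch. 15]. It builds on the topological models of Scott [Sco70] and Moschovakis [Mos73], and it validates weak continuity with parameters alongside Kripke's schema. The idea of testing continuity with a sequence that follows $\alpha$ but may defect to a nearby competitor comes from this tradition, where the competitors are chosen classically. Our contribution is to leave the competitor unknown and to replace that choice by a realizable uniformity principle. Van Dalen [vD78] gave a Beth model for Kripke's schema, and Kachapova [Kac14] extended it to higher types to obtain equiconsistency with classical type theory.

Sheaves over sites of spaces were used to model choice sequences by Fourman [Fou82, Fou84] and by van der Hoeven and Moerdijk [HM84], and to prove derived rules by van den Berg and Moerdijk [BM12]. Our frames are presentations of overt locales, and our maps induce open maps between them. Lem. 2.7 and the generic enumeration of Thm. 3.1 are concrete forms of constructions of Joyal and Tierney [JT84]. The limit in Thm. 3.3 is a concrete form of the inverse limits of open surjections studied in [Moe86].

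Combining forcing with oracle realizability to obtain conservativity is the method of Goodman [Goo78] and Beeson [Bee79]; see also [BS18]. Lem. 6.2 is their self-realizability argument, with the oracle supplied by $\mathsf{KS}$.

Longley [Lon99] computed moduli with local state. Rahli and Bickford [RB16] realized continuity with exceptions, and references are used in [CR24, CRRT23]. Dialogue trees give the continuity of definable functionals in the work of Escardó [Esc13] and of Baillon, Mahboubi and Pédrot [BMP22]. Ahman and Bauer [AB26] develop the view of sheaves as oracle computations, which is close to Lem. 5.2. None of these works realizes Kripke's schema.
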